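\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algorithm}{Algorithm}[section]

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Off}{\mathbb{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PF}{\mathcal{P}_{\F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Welf}{\mathrm{Welf}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\SAUP}{\mathrm{SAUP}}
\newcommand{\cms}{\mathrm{CMS}}

\title{Combinatorial Markov Search in Two Greedy Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

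\begin{document}

\maketitle

\begin{abstract}
In Combinatorial Markov Search (CMS), a decisionmaker pays to explore $n$ independent acyclic Markov decision processes and claims the rewards of a feasible subset.
Bowers, Lindgren, and Waggoner proved that every matroid constraint admits a polynomial-time online $(1/2-\epsilon)$-approximation.
We give a short, self-contained proof, which also removes the $\epsilon$.
A backward pass prices each alternative at the weight of the element it displaces from an independent set.
A forward pass follows a maximum-weight independent set, making at most one exchange whenever an alternative goes unclaimed.
No relaxation is solved, no matroid decomposition is built, and no prophet inequality is invoked.
We also give a short proof of their other main theorem, that ex-ante prophet inequalities extend to CMS under any downward-closed constraint.
\end{abstract}

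\section{Introduction} \label{sec:intro}

Search problems in the tradition of Pandora's Box~\cite{Wei79} ask how to choose among alternatives whose values can be learned only at a cost.
Bowers, Lindgren, and Waggoner~\cite{BLW25} study a general form of this question.
Each alternative is a \emph{Markov Search Process (MSP)}, in which costly actions cause random transitions that eventually expose a reward.
In \emph{Combinatorial Markov Search}, or $\cms(\F)$, an algorithm explores known MSPs $\M_1,\dots,\M_n$ and claims a set of them belonging to a family $\F$.
It seeks to maximize expected rewards minus costs.

An optimal algorithm may move back and forth among the alternatives, and finding one is NP-hard.
An \emph{online} algorithm must finish with $\M_i$, and decide whether to claim it, before touching $\M_{i+1}$.
The two main theorems of~\cite{BLW25} show that online algorithms are nevertheless good approximations.
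This paper gives simpler proofs of both.

\subsection{Main Results}

We state the theorems in the slightly stronger forms that our proofs yield.
An \emph{ex-ante} guarantee holds even against algorithms that are feasible only in expectation, and so implies the ordinary guarantee.
A \emph{threshold-based} algorithm either skips an alternative or explores it as a buyer facing a posted price would.
Section~\ref{sec:prelims} has the definitions.

\begin{theorem}[Online Approximation] \label{thm:online}
Suppose a nonempty downward-closed family $\F$ has an ex-ante $\alpha$ prophet inequality.
Then $\cms(\F)$ has an online, threshold-based, ex-ante $\alpha$-approximation algorithm, which need not be efficient.
\end{theorem}

Our main contribution is the proof of the second theorem, which does not use the first.

\begin{theorem}[Efficient Approximation] \label{thm:efficient}
For every matroid $\F$, there is a deterministic polynomial-time algorithm for $\cms(\F)$ that is online, threshold-based, and an ex-ante $\tfrac12$-approximation.
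It performs one backward induction per MSP and $O(n^2)$ independence queries.
\end{theorem}

The version in~\cite{BLW25} has factor $\tfrac12-\epsilon$ and running time polynomial in the input size and $1/\epsilon$.
No online algorithm beats $\tfrac12$, even for selecting one of two freely observed rewards~\cite{KS78}.

\paragraph{Mechanism Interpretation.}
If each MSP belongs to a strategic agent, the thresholds can be posted as prices.
This recovers the application in~\cite{BLW25}, again without the $\epsilon$.

\begin{corollary} \label{cor:poa}
For every matroid $\F$, the $\cms(\F)$-Auction problem has a polynomial-time mechanism with Price of Anarchy $\tfrac12$.
\end{corollary}

\subsection{Techniques}

\paragraph{Weights in Place of Processes.}
Let $U_i(\tau)$ be the best expected utility obtainable from $\M_i$ when claiming it costs an extra $\tau$.
If we hold a fallback worth $\tau$, to be used whenever $\M_i$ goes unclaimed, then $\M_i$ and the fallback together are worth $\tau+U_i(\tau)$.
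When only one alternative may be claimed, this gives the classical optimal stopping recursion $w_i=w_{i+1}+U_i(w_{i+1})$.

\paragraph{Fallbacks from Circuits.}
For a matroid, the exact recursion can have exponentially many states.
Our observation is that one weight per alternative still suffices for the factor $\tfrac12$.
Suppose $i$ forms a circuit with some later elements.
Then in \emph{every} independent set containing $i$, one of those elements can take its place.
So the smallest of their weights is a valid fallback for $i$, whatever happens before $i$ arrives.

\paragraph{What Is Avoided.}
The proof in~\cite{BLW25} reduces MSPs to choices over bandits, and then to choices over rewards using Weitzman indices.
It also needs an approximation scheme for the ex-ante optimum, a convex decomposition in the matroid polytope, and a key proposition of Kleinberg and Weinberg~\cite{KW12}.
Later work offers a shorter route: the ex-ante optimum can be computed exactly~\cite{CCD25}, and the matroid prophet inequality has new proofs~\cite{KP26,MNV26,ABHM26}.
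Those proofs split the matroid into a chain of minors and solve a balance equation for the price on each, by submodular minimization or convex programming.
We need none of these steps, because each of our prices is zero or a weight that has already been computed.
What makes this possible is that the order $1,\dots,n$ is part of a CMS instance.
Unlike the prices of those prophet algorithms, ours depend on knowing it.

\section{Notation And Preliminaries} \label{sec:prelims}

We write $x^+=\max\{x,0\}$, $B+i=B\cup\{i\}$, $B-i=B\setminus\{i\}$, and $w(B)=\sum_{i\in B}w_i$.
The model is that of~\cite{BLW25}.

\subsection{The CMS Problem}

\begin{definition}[Markov Search Process]
An \emph{MSP} has finitely many states, including a start state $s^*$, and a finite set $A^s$ of actions at each state $s$.
Action $a\in A^s$ costs $C(a,s)\geq0$ and leads to $s'$ with probability $P(s';a,s)$.
The graph of possible transitions is acyclic.
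A state with no actions is \emph{terminal} and carries a reward $V(s)\geq0$; other states have $V(s)=0$.
\end{definition}

\begin{definition}[Combinatorial Markov Search]
Let $\F\subseteq2^{[n]}$ be nonempty and downward-closed.
An instance of $\cms(\F)$ is a list $\M_1,\dots,\M_n$ of independent MSPs, fully described in advance.
At each step, an algorithm takes an action in some MSP, \emph{claims} an unclaimed MSP that is in a terminal state, or halts.
It is \emph{feasible} if its claimed set lies in $\F$ with probability one.
It is \emph{online} if it never acts on or claims $\M_i$ after doing so with a later MSP.
\end{definition}

Let $\A_i$ be the indicator that $\M_i$ is claimed.
The \emph{performance} $\Perf(\M_i)$ is the reward claimed from $\M_i$, if any, minus the costs paid in $\M_i$.
The \emph{welfare} is $\Welf=\sum_i\Perf(\M_i)$.
For running times, the MSPs are listed explicitly with rational data, and a matroid is given by an independence oracle.

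\subsection{The Ex-ante Benchmark}

Let $\PF$ be the convex hull of the indicator vectors of the sets in $\F$.
An algorithm is \emph{ex-ante feasible} if its claim probabilities $Q_i=\E[\A_i]$ satisfy $Q\in\PF$.
Every feasible algorithm has this property.
Let $\OPT$ be the maximum expected welfare of an ex-ante feasible algorithm, online or not.\footnote{The maximum is attained. Every algorithm is a mixture of finitely many deterministic ones, and the ex-ante feasible mixtures form a nonempty compact set.}
An \emph{ex-ante $\alpha$-approximation} is a feasible algorithm with $\E[\Welf]\geq\alpha\,\OPT$ on every instance.
An \emph{ex-ante $\alpha$ prophet inequality} is an online ex-ante $\alpha$-approximation for the case in which the alternatives are independent nonnegative random variables, observed for free.

\subsection{The Single-Agent Utility Problem}

Fix an MSP $\M_i$ and a price $\tau\geq0$.
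Set $\Val(s)=(V(s)-\tau)^+$ at terminal states, and elsewhere define by backward induction
\begin{equation} \label{eq:val}
  \Val(s)=\max_{a\in A^s}\Big(\sum_{s'}P(s';a,s)\,\Val(s')-C(a,s)\Big)^{+}.
\end{equation}

\begin{definition}[SAUP, threshold-based]
Let $U_i(\tau):=\Val(s^*)\geq0$.
The \emph{Single-Agent Utility Problem} policy $\SAUP(\M_i,\tau)$ abandons $\M_i$ at any state with $\Val(s)=0$.
At any other state, it claims if the state is terminal and takes a maximizing action in~\eqref{eq:val} if not.
An online algorithm is \emph{threshold-based} if it handles each $\M_i$ by skipping it or by running $\SAUP(\M_i,\tau)$ for some $\tau$.
\end{definition}

The next lemma is the standard optimality property of backward induction (cf.~\cite{BLW25,CCHS24}).
Our welfare bounds use nothing else about MSPs.

\begin{lemma} \label{lem:saup}
For every $i$ and $\tau\geq0$, every algorithm satisfies $\E[\Perf(\M_i)-\tau\A_i]\leq U_i(\tau)$.
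Equality holds for $\SAUP(\M_i,\tau)$.
\end{lemma}
\begin{proof}
As the algorithm runs, let $Y$ be $\Val$ of the current state of $\M_i$, minus the costs paid so far in $\M_i$.
Initially $Y=U_i(\tau)$.
Conditioned on the entire history, an action in $\M_i$ does not increase $Y$ in expectation, by~\eqref{eq:val}, and other steps leave $Y$ unchanged.
The number of steps is bounded, so $\E[Y]\leq U_i(\tau)$ at the end.
The final state $s$ of $\M_i$ satisfies $\Val(s)\geq\A_i(V(s)-\tau)$, so at the end $Y\geq\Perf(\M_i)-\tau\A_i$.
Under $\SAUP(\M_i,\tau)$, each of these inequalities is an equality.
\end{proof}

\section{Reducing CMS to Prophet Inequalities} \label{sec:online}

In this section, we prove Theorem~\ref{thm:online}.
We summarize the benchmark by two-point random variables, a familiar device from~\cite{FSZ16,LS18}.
We then apply the optimal online thresholds for those variables directly to the MSPs.

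\begin{proof}[Proof of Theorem~\ref{thm:online}]
Take an optimal ex-ante feasible algorithm, with claim probabilities $Q_i$ and expected performances $u_i$.
Let $X_1,\dots,X_n$ be independent, where $X_i=u_i^+/Q_i$ with probability $Q_i$ and $X_i=0$ otherwise.
(If $Q_i=0$, then $u_i\leq0$ and we set $X_i=0$.)
By Lemma~\ref{lem:saup}, for all $\tau\geq0$,
\begin{equation} \label{eq:dominate}
  \E[(X_i-\tau)^+]=(u_i-\tau Q_i)^+\leq U_i(\tau).
\end{equation}
Selecting every positive $X_i$, and each identically zero $X_i$ with probability $Q_i$, is ex-ante feasible and earns $\sum_iu_i^+\geq\OPT$ in expectation.

For feasible $F\subseteq[i-1]$, let $G_i(F)$ be the largest expected reward that a feasible online algorithm can collect from $X_i,\dots,X_n$ after selecting $F$.
Then $G_{n+1}=0$, and the assumed prophet inequality gives $G_1(\emptyset)\geq\alpha\,\OPT$.
If $F+i\notin\F$, then $G_i(F)=G_{i+1}(F)$.
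Otherwise, taking the better of selecting and rejecting $X_i$ gives
\[
  G_i(F)=G_{i+1}(F)+\E[(X_i-\tau)^+],
  \qquad\text{where }\tau:=G_{i+1}(F)-G_{i+1}(F+i).
\]
Here $\tau\geq0$ because $\F$ is downward-closed.

Our algorithm, having claimed $F$, skips $\M_i$ in the first case and runs $\SAUP(\M_i,\tau)$ in the second.
It is therefore feasible.
Let $\Phi_i$ be its welfare before step $i$ plus $G_i(F)$.
In the first case $\Phi_{i+1}=\Phi_i$.
In the second,
\[
  \Phi_{i+1}-\Phi_i=\Perf(\M_i)-\tau\A_i-\E[(X_i-\tau)^+],
\]
which has nonnegative mean given the past, by Lemma~\ref{lem:saup} and~\eqref{eq:dominate}.
Hence $\E[\Welf]=\E[\Phi_{n+1}]\geq\Phi_1\geq\alpha\,\OPT$.
\end{proof}

\section{Efficient Approximation Algorithm} \label{sec:efficient}

In this section, we prove Theorem~\ref{thm:efficient}.
Let $\F$ be a matroid.
We may assume that every singleton is independent, since an ex-ante feasible algorithm never claims a loop and has nonpositive performance on it.
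A \emph{circuit} is a minimal dependent set.
Besides the greedy algorithm for a maximum-weight independent set, we use two textbook facts~\cite[Chapter~1]{Oxl11}.
Let $B\in\F$.
\begin{itemize}
  \item[(M1)] If $B+i\notin\F$, then $B+i$ contains a unique circuit, namely $\{j\in B+i: B+i-j\in\F\}$.
  \item[(M2)] If $K$ is a circuit and $i\in B\cap K$, then $B-i+j\in\F$ for some $j\in K\setminus B$.
\end{itemize}
To see (M2), note that $K-i$ spans $i$ and $B-i$ does not, so some $j\in K-i$ lies outside the span of $B-i$.

\subsection{A Two-Pass Algorithm}

\begin{algorithm} \label{alg:main}
\emph{Backward pass (before any exploration).}
Start with $J=\emptyset$. For $i=n,\dots,1$:
\begin{enumerate}
  \item If $J+i\in\F$, set $\tau_i:=0$ and add $i$ to $J$.
  Otherwise, let $K_i$ be the circuit in $J+i$ and let $j\in K_i-i$ have the smallest weight $w_j$.
  Set $\tau_i:=w_j$ and replace $J$ by $J+i-j$.
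  \item Give $i$ the weight $w_i:=\tau_i+U_i(\tau_i)$.
\end{enumerate}
\emph{Forward pass.}
Start with an independent set $B$ of maximum weight, and call this weight $W$.
For $i=1,\dots,n$, skip $\M_i$ if $i$ is not in the current set $B$. Otherwise:
\begin{enumerate}
  \item Run $\SAUP(\M_i,\tau_i)$.
  \item If it does not claim, replace $B$ by an independent set $B-i+j$ with $j\in K_i\setminus B$, or by $B-i$ if no circuit $K_i$ was recorded.
\end{enumerate}
\end{algorithm}

By (M1), $J$ stays independent.
By (M2), the exchange in the forward pass always exists.
Claimed elements never leave $B$, so the algorithm is feasible.
It is online and threshold-based by construction.

\subsection{The Approximation Guarantee}

We compare both the benchmark and the algorithm to $W$.

\begin{proposition} \label{prop:upper}
$\OPT\leq2W$.
\end{proposition}
\begin{proof}
Step $i$ of the backward pass raises $w(J)$ by $w_i-\tau_i=U_i(\tau_i)$.
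The final $J$ is independent, so $\sum_iU_i(\tau_i)\leq W$.
For any $Q\in\PF$ we have $\sum_i\tau_iQ_i\leq\sum_iw_iQ_i\leq W$, since $Q$ is a convex combination of independent sets.
By Lemma~\ref{lem:saup}, an ex-ante feasible algorithm with claim probabilities $Q$ therefore has
\[
  \E[\Welf]\leq\sum_iU_i(\tau_i)+\sum_i\tau_iQ_i\leq2W. \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:lower}
Algorithm~\ref{alg:main} has $\E[\Welf]\geq W$.
\end{proposition}
\begin{proof}
Just before step $i$ of the forward pass, let
\[
  \Phi_i:=\sum_{k<i}\Perf(\M_k)+w\big(B\cap\{i,\dots,n\}\big),
\]
so that $\Phi_1=W$ and $\Phi_{n+1}=\Welf$.
Let $\Off_i$ be the indicator that $i\in B$ at this time.
If $\Off_i=0$, step $i$ does not change the second term of $\Phi$.
If $\Off_i=1$, that term loses $w_i=\tau_i+U_i(\tau_i)$, but regains at least $\tau_i$ when $\M_i$ is not claimed.
Indeed, either no circuit was recorded and $\tau_i=0$, or the new element $j\in K_i-i$ has $j>i$ and $w_j\geq\tau_i$.
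In all cases,
\begin{equation} \label{eq:step}
  \Phi_{i+1}-\Phi_i\geq\Perf(\M_i)-\tau_i\A_i-\Off_i\,U_i(\tau_i).
\end{equation}
Since $\Off_i$ depends only on $\M_1,\dots,\M_{i-1}$, the equality in Lemma~\ref{lem:saup} shows that the right side has mean zero.
Summing over $i$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\E[\Welf]\geq W\geq\tfrac12\OPT$.
The algorithm solves~\eqref{eq:val} once per MSP.
Finding each circuit, each exchange, and the initial set $B$ takes $O(n)$ independence queries apiece.

It remains to bound the sizes of the numbers.
Let $D_i$ be the product of the denominators of all entries in the description of $\M_i$.
Each $\Val(s)$ computed for $\M_i$ is a sum, over the paths that $\SAUP(\M_i,\tau_i)$ can take from $s$, of the probability of the path times its net payoff.
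No path repeats a transition, and $\tau_i\in\{0,w_{i+1},\dots,w_n\}$.
By downward induction on $i$, these values and $w_i$ are thus integer multiples of $1/(D_i\cdots D_n)$.
They lie between $0$ and $n$ times the largest reward, so they have polynomial bit length.
\end{proof}

\subsection{Application to Mechanism Design}

In the $\cms(\F)$-Auction problem of~\cite{BLW25}, agent $i$ privately controls $\M_i$ and bears its costs.
A mechanism charges payments and picks a set of winners in $\F$.
Each winner must have reached a terminal state, and collects its reward.
An agent's utility is her performance minus her payment.
A \emph{Price of Anarchy} of $\alpha$ means that every Nash equilibrium has at least $\alpha$ times the expected welfare of the best feasible algorithm.

\begin{proof}[Proof of Corollary~\ref{cor:poa}]
Run Algorithm~\ref{alg:main}, replacing $\SAUP(\M_i,\tau_i)$ by a take-it-or-leave-it offer to agent $i$ at price $\tau_i$.
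Inequality~\eqref{eq:step} holds however the agents behave.
Agent $i$ cannot affect $\Off_i$, the indicator that she receives an offer.
She can wait for an offer and then run $\SAUP(\M_i,\tau_i)$, so her equilibrium utility satisfies $\E[\Perf(\M_i)-\tau_i\A_i]\geq\E[\Off_i]\,U_i(\tau_i)$.
Summing~\eqref{eq:step} in expectation gives $\E[\Welf]\geq W\geq\tfrac12\OPT$.
\end{proof}

\section{Related work} \label{sec:related}

\subsection{Backward recursions}

For single selection, our weights are the values of the optimal stopping problem.
Proving the prophet inequality of Krengel, Sucheston, and Garling~\cite{KS78} from these values is classical; see Hill and Kertz~\cite{HK81}.
In revenue management, \cite{RST20,MRST20} build approximate value functions by a backward recursion.
They use the same function to bound the optimum from above and a policy from below.
Propositions~\ref{prop:upper} and~\ref{prop:lower} follow that pattern.
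Inserting an element and evicting the lightest member of the resulting circuit is the usual way to update a maximum-weight basis.
To our knowledge, the new step is to use this update to define the recursion, so that the recorded circuits supply the online fallbacks.

\subsection{Prophet inequalities}

Kleinberg and Weinberg~\cite{KW12} proved the $\tfrac12$ prophet inequality for matroids, and Lee and Singla~\cite{LS18} extended it to the ex-ante benchmark.
Both price an element by an expected loss in the remaining optimum, as does the matroid algorithm of~\cite{BLW25}.

The closest recent works fix their prices in advance, as we do.
Kalantarzadeh and Pashkovich~\cite{KP26} solve the ex-ante relaxation and decompose the matroid into minors, each with its own threshold.
MacRury, Nuti, and Vondr\'ak~\cite{MNV26} obtain such decompositions from a convex potential and extend them to matchoids.
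Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{ABHM26} build the decomposition directly from the functions $\E[(X_i-\tau)^+]$, by repeated submodular minimization.
Those functions play the role of our $U_i$, and their upper bound, like Proposition~\ref{prop:upper}, uses the standard split of value into price and surplus.
All three algorithms handle arrival orders that are not known in advance.
Theorem~\ref{thm:efficient} does not call for this, and our algorithm does not provide it.

\subsection{Pandora's box and costly information}

The model, the SAUP subroutine, and the original forms of the three results proved here are due to Bowers, Lindgren, and Waggoner~\cite{BLW25}, who also review the wider Pandora's Box literature.
Chawla, Christou, Harlev, and Scully~\cite{CCHS24} independently introduced an analogous model and studied its single-alternative problem with an outside option.
Chawla, Christou, and Dang~\cite{CCD25} compute the ex-ante optimum exactly, which already removes the source of the $\epsilon$ in~\cite{BLW25}.
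Using surrogate values, they obtain an efficient $(1-1/e)$-approximation for matroids.
That algorithm chooses its own order of exploration, so it is not online in the sense used here.

\begin{thebibliography}{ABHM26}

\bibitem[ABHM26]{ABHM26}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
Optimal matroid prophets against almighty adversaries and delegation.
arXiv:2611.30933, 2026.

\bibitem[BLW25]{BLW25}
R.~Bowers, E.~Lindgren, and B.~Waggoner.
Combinatorial Markov search.
arXiv:2502.08976, 2025.

\bibitem[CCD25]{CCD25}
S.~Chawla, D.~Christou, and T.~Dang.
Commitment gap via correlation gap.
arXiv:2508.20246, 2025.

\bibitem[CCHS24]{CCHS24}
S.~Chawla, D.~Christou, A.~Harlev, and Z.~Scully.
Combinatorial selection with costly information.
arXiv:2412.03860, 2024.

\bibitem[FSZ16]{FSZ16}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes.
In \emph{SODA}, 2016.

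\bibitem[HK81]{HK81}
T.~P. Hill and R.~P. Kertz.
Ratio comparisons of supremum and stop rule expectations.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 56, 1981.

\bibitem[KP26]{KP26}
S.~Kalantarzadeh and K.~Pashkovich.
Simple and almost non-adaptive $\frac12$-approximation for matroid prophet inequalities.
arXiv:2607.20269, 2026.

\bibitem[KS78]{KS78}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value.
In \emph{Probability on Banach Spaces}, pages 197--266. Marcel Dekker, 1978.

\bibitem[KW12]{KW12}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities.
In \emph{STOC}, pages 123--136, 2012.

\bibitem[LS18]{LS18}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
In \emph{ESA}, 2018. arXiv:1806.09251.

\bibitem[MNV26]{MNV26}
C.~MacRury, P.~Nuti, and J.~Vondr\'ak.
Prophet inequalities and online contention resolution for matchoids.
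arXiv:2609.20939, 2026.

\bibitem[MRST20]{MRST20}
Y.~Ma, P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu.
An approximation algorithm for network revenue management under nonstationary arrivals.
\emph{Operations Research}, 68(3), 2020.

\bibitem[Oxl11]{Oxl11}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem[RST20]{RST20}
P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu.
Dynamic assortment optimization for reusable products with random usage durations.
\emph{Management Science}, 66(7), 2020.

\bibitem[Wei79]{Wei79}
M.~L. Weitzman.
Optimal search for the best alternative.
\emph{Econometrica}, 47(3):641--654, 1979.

\end{thebibliography}

\end{document}
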